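\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[unicode]{hyperref}

\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Id}{Id}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Schauder bases in free spaces over nets]{The existence of Schauder bases in Lipschitz-free spaces over nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

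\begin{abstract}
Let $\cN$ be a net in a separable Banach space $X$. We prove that the Lipschitz-free space $\F(\cN)$ has a Schauder basis if and only if it has the bounded approximation property. In particular, $\F(\cN)$ has a basis whenever $X$ is reflexive, has a separable dual, or has the bounded approximation property. We also show that if $X$ is not superreflexive, then $\F(\cN)$ contains a complemented copy of every countable $\ell_1$-sum of finite dimensional spaces, and $\Lip_0(\cN)$ is isomorphic to $\Lip_0(X)$.
\end{abstract}

\maketitle

\section{Introduction}

For a metric space $M$ with a base point $0$, let $\Lip_0(M)$ be the space of real Lipschitz functions on $M$ which vanish at $0$, normed by the Lipschitz constant. The evaluation functionals $\delta(x)$, $x\in M$, form an isometric copy of $M$ in $\Lip_0(M)^*$. Their closed linear span $\F(M)$ is the Lipschitz-free space over $M$, and $\F(M)^*=\Lip_0(M)$. Every Lipschitz map $\phi$ from $M$ into a Banach space induces an operator $\widehat\phi$ on $\F(M)$, of norm $\Lip(\phi)$, such that
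\[
\widehat\phi\Big(\sum a_i\delta(x_i)\Big)=\sum a_i\phi(x_i)\qquad\text{whenever }\sum a_i=0 .
\]
Finite sums of this kind are called molecules, and they are dense in $\F(M)$. If $\phi$ takes values in a metric space $M'$, we write $\widehat\phi:\F(M)\to\F(M')$ for the operator induced by $\delta\circ\phi$. If $M$ is a subset of a Banach space $X$, the inclusion induces the barycenter map $\beta:\F(M)\to X$. Up to isometry, $\F(M)$ depends neither on the base point nor on a rescaling of the metric. We refer to \cite{GK} for these facts.

H\'ajek and Novotn\'y \cite{HN} proved that $\F(\cN)$ has a Schauder basis if $\cN$ is a net in a finite dimensional space or in $C(K)$, $K$ a metrizable compact. H\'ajek and Medina extended this to nets in spaces which have a basis and contain $c_0$, in spaces with a $c_0$-like finite dimensional decomposition (FDD) \cite{HM1}, and in separable $\mathcal L_\infty$-spaces \cite{HM2}. These classes contain neither $\ell_1$ nor $\ell_2$. Related results for finitely generated groups are in \cite{DK}.

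More is known about the bounded approximation property (BAP), which is necessary for the existence of a basis but in general not sufficient \cite{Sz}. Kalton \cite{K} showed that $\F(\cN)$ has the BAP for every net $\cN$ in a space $X$ which has a separable dual or is a separable dual. He asked whether the free space over every uniformly discrete space has the BAP. This was recently answered in the negative \cite{O1}, and it follows that there is a net in a separable Banach space whose free space has no basis.

\medskip

Our main result, Theorem \ref{main}, shows that the failure of the BAP is the only obstruction:
\begin{quote}
\emph{For a net $\cN$ in any separable Banach space $X$, the space $\F(\cN)$ has a Schauder basis if and only if it has the BAP.}
\end{quote}
We also give an equivalent condition in terms of $\cN$ alone. The theorem yields a basis for nets in all separable spaces with the BAP. It also yields one for nets in all separable reflexive spaces and in all subspaces of $c_0$, including those which fail the approximation property.

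The plan is to add to $\F(\cN)$ an $\ell_1$-sum of finite dimensional spaces so as to obtain a space with a basis, and to show that this does not change the isomorphism class. The second task is the harder one, and it depends on $X$. If $X$ is not superreflexive, we prove that \emph{all} finite dimensional spaces are uniformly complemented in $\F(\cN)$ (Theorem \ref{universal}). Here we use a construction from the recent proof that nontrivial Markov type implies superreflexivity \cite{O2}. If $X$ is reflexive, we show that it is enough to add free spaces over finite pieces of nets in quotients of $X$, and that these are uniformly complemented as well. Unlike the bases in \cite{HN,HM1}, ours are not induced by retractions of the net.

\medskip

We now fix the terminology. Scalars are real. A subset $\cN$ of $X$ is an $(a,b)$-net if distinct points of $\cN$ are at distance at least $a>0$ and $\cN$ is $b$-dense, that is, each $x\in X$ is within distance $b$ of some point of $\cN$. We denote such a point by $[x]$, with $[x]=x$ for $x\in\cN$. After a translation we may assume that $0\in\cN$.

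If a space $Z$ has the BAP, then there is $\lambda$ such that each finite dimensional subspace of $Z$ is fixed pointwise by a finite rank operator of norm at most $\lambda$. For the BAP and the metric approximation property (MAP) see \cite{Ca}.

\begin{definition}
A space $G$ is $C$-complemented in $Z$ if there are operators $J:G\to Z$ and $P:Z\to G$ with $PJ=\Id_G$ and $\|J\|\|P\|\le C$.
\end{definition}

The first lemma is the argument by which nets in an infinite dimensional space are shown to be Lipschitz equivalent \cite{LMP}.

\begin{lemma}\label{bijection}
Let $D_1,D_2$ be countable $b$-dense subsets of an infinite dimensional Banach space $X$. There is a bijection $T:D_1\to D_2$ with $\|Tx-x\|\le40b$ for all $x\in D_1$.
\end{lemma}

\begin{proof}
Using a maximal $20b$-separated set of points $y$, partition $X$ into cells $X_y$ with $B(y,9b)\subset X_y\subset B(y,20b)$. The ball $B(y,8b)$ contains an infinite $3b$-separated set, so each cell contains infinitely many points of both $D_1$ and $D_2$. Define $T$ cell by cell.
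\end{proof}

The next statement follows from the theorem of Aliaga and Medina \cite{AM} that $\F(\cN)$ is isomorphic to its $\ell_1$-sum. It also has a short direct proof.

\begin{proposition}\label{sums}
Let $\cN$ be an $(a,b)$-net in a separable infinite dimensional space $X$, and let $G_n$, $n\in\N$, be finite dimensional spaces which are all $C$-complemented in $\F(\cN)$. Then
\[
\F(\cN)\cong\F(\cN)\oplus\Big(\bigoplus_nG_n\Big)_{\ell_1}.
\]
\end{proposition}

\begin{proof}
Choose $1$-Lipschitz maps $\phi_n:\cN\to G_n$ with $\phi_n(0)=0$ and operators $J_n:G_n\to\F(\cN)$ with $\widehat{\phi_n}J_n=\Id$ and $\|J_n\|\le2C$. By a small perturbation, we may arrange that the range of $J_n$ consists of molecules supported in a ball $r_nB_X$. Multiply $\phi_n$ by $\min\{1,(2-\|x\|/r_n)^+\}$. Now $\phi_n$ is $3$-Lipschitz and vanishes outside $2r_nB_X$, and still $\widehat{\phi_n}J_n=\Id$.

Pick $x_n\in X$ so that the balls $B(x_n,2r_n+40b)$ are disjoint. By Lemma \ref{bijection} there are bijections $T_n:\cN\to\cN$ with $\|T_nx-x-x_n\|\le40b$. Both $T_n$ and $T_n^{-1}$ are $L$-Lipschitz, where $L=1+80b/a$. Put $W=(\bigoplus G_n)_{\ell_1}$ and $\phi=(\phi_nT_n^{-1})_n:\cN\to W$. At each point at most one coordinate of $\phi$ is nonzero, so $\phi$ is $6L$-Lipschitz. The bounded operator $(g_n)\mapsto\sum\widehat{T_n}J_ng_n$ is a right inverse of $\widehat\phi$. Thus $W$ is complemented in $\F(\cN)$.

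Repeating each $G_n$ infinitely often, we see that $W'=(\bigoplus W)_{\ell_1}$ is complemented in $\F(\cN)$ as well. Since $W'\cong W'\oplus W$, the claim follows.
\end{proof}

\section{Structural properties}

We shall build complemented subspaces by averaging over the fibers of a covering of a graph. Averages over orbits and fibers have been used for similar purposes in \cite{KN,CD}, and the lattice covering below also appears in \cite{O2}.

Let $(V,E)$ be a finite connected graph, each edge $e$ being oriented from $e^-$ to $e^+$. Define $\partial:\Z^E\to\Z^V$ by $\partial\one_e=\one_{e^+}-\one_{e^-}$. The \emph{chain} of a path is the sum of $\pm\one_e$ over its edges, the sign recording the direction. Fix $o\in V$ and put
\[
\cC_v=\{c\in\Z^E:\ \partial c=\one_v-\one_o\},\qquad \cC=\bigcup_{v\in V}\cC_v .
\]
Joining $c\in\cC_{e^-}$ to $c+\one_e\in\cC_{e^+}$ turns $\cC$ into a graph which covers $(V,E)$. It is connected, because $\ker\partial$ is generated by the chains of closed paths at $o$.

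\begin{lemma}\label{average}
Let $m$ be a bounded map from $\cC$ into a normed space, and let $\ell_e>0$ satisfy $\|m(c+\one_e)-m(c)\|\le\ell_e$ for all $e\in E$, $c\in\cC_{e^-}$. Then there are $\mu_v\in\conv m(\cC_v)$, $v\in V$, such that $\|\mu_{e^+}-\mu_{e^-}\|\le2\ell_e$ for all $e\in E$.
\end{lemma}

\begin{proof}
Choose $c_v\in\cC_v$. Let $F$ be a large cube in the lattice $\ker\partial\cong\Z^k$, and put $\mu_v=|F|^{-1}\sum_{z\in F}m(c_v+z)$. For $e\in E$ we have $z_e=c_{e^-}+\one_e-c_{e^+}\in\ker\partial$. The vector
\[
\frac1{|F|}\sum_{z\in F}m(c_{e^-}+z+\one_e)=\frac1{|F|}\sum_{z\in F+z_e}m(c_{e^+}+z)
\]
is within $\ell_e$ of $\mu_{e^-}$, and within $\sup\|m\|\cdot|F\triangle(F+z_e)|/|F|$ of $\mu_{e^+}$. The last quantity tends to $0$ as the cube grows.
\end{proof}

\begin{proposition}\label{quotient}
Let $\cN$ be an $(a,b)$-net in $X$, let $q:X\to Q$ be a quotient map, and let $\cM$ be an $(s,s)$-net in $Q$. If a finite set $V$ is a $K$-Lipschitz retract of $\cM$, then $\F(V)$ is $12(K+1)(1+6b/a)$-complemented in $\F(\cN)$.
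\end{proposition}

\begin{proof}
Dilating and translating $\cM$, we may assume that $s=3b$, $0\in V$ and $R=\max_{v\in V}\|v\|>0$. Let $\varphi:\cM\to V$ be the retraction. The map
\[
\phi_0(u)=\min\{1,(2-\|u\|/R)^+\}\,\delta(\varphi(u))
\]
from $\cM$ to $\F(V)$ is $(K+1)$-Lipschitz. For $x\in\cN$ let $n(x)$ be a point of $\cM$ within $3b$ of $qx$, chosen within $b$ of $qx$ whenever this is possible. Then $\phi=\phi_0\circ n:\cN\to\F(V)$ is $(K+1)(1+6b/a)$-Lipschitz.

Consider the complete graph on $V$, with $o=0$. For each edge choose $x_e\in X$ with $qx_e=e^+-e^-$ and $\|x_e\|\le2\|e^+-e^-\|$. Put $Uc=\sum_ec(e)x_e$, so that $qUc=v$ for $c\in\cC_v$. Choose $y\in X$ with $\|qy\|\ge3R+4b$ and define
\[
m(c)=\delta([Uc])-\delta([Uc+y])\in\F(\cN).
\]
For $c\in\cC_v$ we have $n([Uc])=v$, as $\cM$ is $3b$-separated, and $\|n([Uc+y])\|\ge2R$. Hence $\widehat\phi\,m(c)=\delta(v)$. The map $m$ is bounded, and
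\[
\|m(c+\one_e)-m(c)\|\le2(\|x_e\|+2b)\le6\|e^+-e^-\|.
\]
Lemma \ref{average} gives a $12$-Lipschitz map $\mu:V\to\F(\cN)$ with $\widehat\phi\,\mu_v=\delta(v)$. Therefore $\widehat\phi\,\widehat\mu=\Id$.
\end{proof}

We turn to non-superreflexive spaces. By a theorem of Brunel and Sucheston (\cite{BS}, see also \cite[Section 2]{OR} or \cite{O2}), if $X$ is not superreflexive then there is a normed space $Y=(c_{00},\|\cdot\|)$, finitely representable in $X$, with the following two properties:
\begin{enumerate}
\item[(S)] inserting or deleting zero coordinates does not change the norm;
\item[(M)] replacing two consecutive coordinates by their sum does not increase the norm.
\end{enumerate}
By (S), the norm makes sense for finitely supported functions $u$ on any totally ordered set. For such $u$ we write $\Sigma u(t)=\sum_{i\le t}u(i)$. Let $\alpha_k$ be the norm of $(1,-1,\dots,1,-1)$ with $k$ pairs. Clearly $\alpha_{k+l}\le\alpha_k+\alpha_l$.

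Suppose that $\sum_iu(i)=0$, and that there are $t_1<t_1'<\dots<t_k<t_k'$ with $\Sigma u(t_j)=B+n$ and $\Sigma u(t_j')=B$ for all $j$, where $n>0$. Then
\begin{equation}\label{oscillation}
\|u\|\ge\tfrac12\,n\alpha_k .
\end{equation}
Indeed, by (M), $\|u\|$ dominates the norm of $n(1,-1,\dots,1,-1,0)+B(1,0,\dots,0,-1)$, which is at least $n\alpha_k-|B|\alpha_1$. It also dominates $\|(B,-B)\|=|B|\alpha_1$. Adding the two estimates gives \eqref{oscillation}.

Let $\Gamma$ be the free group on $d$ generators. By a \emph{letter} we mean a generator or its inverse. The Cayley graph of a finite quotient $H$ of $\Gamma$ has an edge $(h,g)$ from $h$ to $hg$ for every $h\in H$ and every generator $g$. The periodic action on the line and the use of Ramsey's theorem in the next proof come from \cite{O2}, where they give a lower estimate along a random path. We need the estimate along every path, and obtain it by placing all the random choices side by side in Step 3.

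\begin{lemma}\label{labels}
Let $Y$ satisfy (S) and (M), let $R\in\N$, and let $\Gamma_0$ be a normal subgroup of finite index in $\Gamma$. There are a normal subgroup $\Gamma_1\subset\Gamma_0$ of finite index in $\Gamma$ and a linear map $\omega:\R^E\to Y$, where $(H,E)$ is the Cayley graph of $H=\Gamma/\Gamma_1$, such that
\begin{enumerate}
\item[(i)] $(H,E)$ has no cycle of length at most $R$;
\item[(ii)] $\|\omega\one_e\|=1$ for all $e\in E$;
\item[(iii)] $\|\omega c\|\ge n/8$ whenever $c$ is the chain of a simple path of length $n\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. An action on the line.} Choose disjoint intervals $[p_\gamma,q_\gamma]\subset(0,1)$ of positive length, one for each letter $\gamma$, and put $I_\gamma=[p_\gamma,q_\gamma)+\Z$. Let a generator $g$ act on $\R$ as the increasing homeomorphism which sends $q_{g^{-1}}+k$ to $p_g+k$ and $p_{g^{-1}}+1+k$ to $q_g+k$ for $k\in\Z$, and is affine between these points. The resulting action of $\Gamma$ commutes with integer translations, and every letter satisfies
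\begin{equation}\label{pingpong}
\gamma(\R\setminus I_{\gamma^{-1}})=I_\gamma,\qquad|\gamma t-t|<2\quad(t\in\R).
\end{equation}
For an increasing homeomorphism $\tau$ of $\R$ and a finitely supported $u$, write $\tau_*u=u\circ\tau^{-1}$. Then $\Sigma(\tau_*u)=(\Sigma u)\circ\tau^{-1}$. Let $K=8R$, and for each generator $g$ put
\[
b_g=\sum_{k=0}^{K-1}(\one_{p_g+k}-\one_{q_g+k}),\qquad b_{g^{-1}}=-(g^{-1})_*b_g .
\]
Thus $\Sigma b_g$ is the indicator of $I_g\cap(0,K)$. By \eqref{pingpong}, $\Sigma b_{g^{-1}}(t)=\one_{I_{g^{-1}}}(t)-1$ whenever $gt\in(0,K)$.

Let $w=\gamma_1\cdots\gamma_n$ be a reduced word, $1\le n\le R$, in which $n_-$ letters are inverses of generators. Put $w_j=\gamma_1\cdots\gamma_j$, $w_0=1$, and $b_w=\sum_{j=1}^n(w_{j-1})_*b_{\gamma_j}$. For $t\in[2R,6R]$ all the points $w_j^{-1}t$ lie in $(0,K)$, so
\[
\Sigma b_w(t)=\sum_{j=1}^n\one_{w_{j-1}I_{\gamma_j}}(t)-n_- .
\]
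Since $w$ is reduced, \eqref{pingpong} gives $\gamma_jI_{\gamma_{j+1}}\subset I_{\gamma_j}$. So the sets $w_{j-1}I_{\gamma_j}$ decrease with $j$. They are nonempty, $1$-periodic and disjoint from $\Z$. Consequently, for each of the $K/2$ integers $k$ with $2R\le k<6R$,
\begin{equation}\label{levels}
\Sigma b_w(t)=n-n_-\ \text{ for some }t\in(k,k+1),\qquad\Sigma b_w(k+1)=-n_- .
\end{equation}

\emph{Step 2. A finite model of the action.} Let $W_0$ be the union of the supports of the $b_g$ over the generators $g$, and let $W=\bigcup_{|w|\le R}wW_0$. For a generator $g$ put $P_g=W\cap g^{-1}W$. To each strictly increasing $\tau:W\to\N$ associate the vector
\[
v(\tau)=\big(\one_{\tau(P_g)}-\one_{\tau(gP_g)}\big)_g
\]
in the $\ell_1$-sum of $d$ copies of $\ell_1(\mathcal P)$, where $\mathcal P$ is the set of finite subsets of $\N$. The closed convex hull of these vectors contains $0$. Otherwise there would be bounded functions $f_g$ on $\mathcal P$ with
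\[
\sum_g\big(f_g(\tau(P_g))-f_g(\tau(gP_g))\big)\ge1\qquad\text{for all }\tau .
\]
By Ramsey's theorem there is an infinite set $M\subset\N$ such that each $f_g$ oscillates by less than $1/d$ on the $|P_g|$-element subsets of $M$. Any $\tau$ with values in $M$ now gives a contradiction.

Hence there is a finite family $(\tau_s)_{s\in S}$, with repetitions allowed, such that $\|\sum_sv(\tau_s)\|<|S|/(2R)$. For each $g$ we can therefore match the lists $(\tau_s(P_g))_s$ and $(\tau_s(gP_g))_s$ by a permutation $s\mapsto sg$ of $S$, so that $\tau_{sg}(P_g)=\tau_s(gP_g)$ for all but at most $|S|/(2R)$ indices $s$. These permutations define a right action of $\Gamma$ on $S$. All the maps involved are increasing. So for every letter $\gamma$, and for all but at most $|S|/(2R)$ indices $s$,
\begin{equation}\label{match}
\tau_{s\gamma}(x)=\tau_s(\gamma x)\qquad\text{whenever }x,\gamma x\in W .
\end{equation}
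If $w$ is as in Step 1, then for at least half of the indices $s$, \eqref{match} holds for all the pairs $(sw_{j-1},\gamma_j)$, $1\le j\le n$. For these $s$,
\begin{equation}\label{transport}
\tau_{sw_j}(x)=\tau_s(w_jx)\qquad(x\in W_0,\ 0\le j\le n).
\end{equation}
Extend each $\tau_s$ to an increasing homeomorphism of $\R$.

\emph{Step 3. The labels.} As $\Gamma$ is residually finite, there is a normal subgroup $\Gamma_1\subset\Gamma_0$ of finite index which acts trivially on $S$ and contains no nontrivial word of length at most $R$. This gives (i). Order $S$ arbitrarily and $S\times\R$ lexicographically. For $e=(h,g)$, let $u_e$ be the function on $S\times\R$ whose $s$-th block is $(\tau_{sh})_*b_g$. Its nonzero values are $1,-1,\dots,1,-1$, with $K|S|$ pairs. Identify the union of the supports of the $u_e$ with an initial segment of $\N$, and put $\omega\one_e=u_e/\alpha_{K|S|}$. This gives (ii).

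A simple path of length $n$ starting at $h$ spells a reduced word $w$. Let $u$ be the signed sum of the $u_e$ along the path. If $\gamma_j=g$, the $j$-th step contributes $(\tau_{shw_{j-1}})_*b_g$ to the $s$-th block. If $\gamma_j=g^{-1}$, it contributes $-(\tau_{shw_j})_*b_g$. When \eqref{transport} holds for the index $sh$, the contribution is $(\tau_{sh})_*(w_{j-1})_*b_{\gamma_j}$ in both cases. So for at least half of the indices $s$, the $s$-th block of $u$ is $(\tau_{sh})_*b_w$. Every block of $u$ has sum zero. By \eqref{levels}, we may apply \eqref{oscillation} with $B=-n_-$ and $k=K|S|/4$. This yields
\[
\|u\|\ge\tfrac12\,n\,\alpha_{K|S|/4}\ge\tfrac18\,n\,\alpha_{K|S|},
\]
which is (iii).
\end{proof}

We also need to extend maps defined on a locally tree-like set. General results of this kind can be found in \cite{LS}; in our situation there is an explicit formula. A graph is regarded here as a geodesic metric space with edges of length one.

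\begin{lemma}\label{extension}
Let $D\ge1$, and let $(\mathcal G,d)$ be a connected graph with vertex set $A$ and no cycle of length at most $28D$. Put $d'=\min\{d,11D\}$. Let $\iota:A\to X$ satisfy $\|\iota a-\iota a'\|\ge d'(a,a')$ for all $a,a'$, and let bounded subsets of $\iota(A)$ be finite. If $F$ is a $1$-Lipschitz map from $\mathcal G$ into a normed space $G$ and $\sup\|F\|\le D$, then there is a $3$-Lipschitz map $\phi:X\to G$ such that $\phi\circ\iota=F$ on $A$ and $\phi(x)=0$ whenever $\dist(x,\iota(A))\ge D$.
\end{lemma}

\begin{proof}
In a tree, the maximum of finitely many functions $d(\cdot,a_i)-r_i$ has the form $d(\cdot,p)-r$, with $p$ in the subtree spanned by the $a_i$. It suffices to check this for two functions. Either one of them dominates the other, or they agree at a point $p$ of the segment $[a_1,a_2]$. In the latter case $p$ works, since for every $t$ it lies on $[t,a_1]$ or on $[t,a_2]$.

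Put $\rho(x)=\dist(x,\iota(A))$. For $x$ with $\rho(x)\le D$, choose $a_x\in A$ with $\|x-\iota a_x\|=\rho(x)$ and define
\[
\Phi_x(t)=\sup_{a\in A}\big(d'(t,a)-2\|x-\iota a\|\big),\qquad t\in\mathcal G .
\]
If $\|x-\iota a\|>3\rho(x)$, then
\[
d'(t,a)-2\|x-\iota a\|\le d'(t,a_x)+\rho(x)-\|x-\iota a\|<d'(t,a_x)-2\rho(x),
\]
so $a$ can be omitted from the supremum. The remaining points $a$ are finite in number and satisfy $d(a,a_x)\le4\rho(x)\le4D$. The ball $B_x$ of radius $7D$ about $a_x$ is an isometrically embedded tree, and $d'(t,a)=d(t,a)$ for $t\in B_x$ and these $a$. Hence there is a point $p(x)$ with $d(p(x),a_x)\le4D$ such that $\Phi_x-d(\cdot,p(x))$ is constant on $B_x$. Note that $p(\iota a)=a$.

Suppose that $\rho(x)$, $\rho(y)$ and $\|x-y\|$ are at most $D$. Then $d(a_x,a_y)\le3D$, so $p(x),p(y)\in B_x\cap B_y$. Since $|\Phi_x-\Phi_y|\le2\|x-y\|$,
\[
2d(p(x),p(y))=\Phi_x(p(y))-\Phi_x(p(x))+\Phi_y(p(x))-\Phi_y(p(y))\le4\|x-y\| .
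\]
Put $\phi(x)=(1-\rho(x)/D)F(p(x))$ if $\rho(x)\le D$, and $\phi(x)=0$ otherwise. For $x,y$ as above we get $\|\phi(x)-\phi(y)\|\le3\|x-y\|$. If $\|x-y\|>D$, then $\|\phi(x)-\phi(y)\|\le2D$. Finally, if $\rho(x)\le D<\rho(y)$, then $\|\phi(x)-\phi(y)\|\le D-\rho(x)\le\|x-y\|$.
\end{proof}

\begin{theorem}\label{universal}
Let $\cN$ be a net in a non-superreflexive Banach space $X$. Then every finite dimensional normed space $G$ is $4000$-complemented in $\F(\cN)$ and in $\F(X)$.
\end{theorem}

\begin{proof}
We may rescale $\cN$ so that it is $\frac12$-dense.

\emph{Step 1. Reduction to a graph.} By \cite[Theorem 3.1]{GK}, the map $\beta:\F(G)\to G$ has a linear right inverse of norm one. Perturbing it, we find a finite set $A\subset G$ containing $0$ and an operator $J_0:G\to\F(A)$ with $\beta J_0=\Id$ and $\|J_0\|\le2$. After a dilation, $A$ is $1$-separated. Join each pair of distinct points $x,y\in A$ by a new path with $\lceil\|x-y\|\rceil$ edges. We obtain a connected graph with a vertex set $V\supset A$, whose metric is at most $2\|x-y\|$ on $A$. Affine interpolation extends the inclusion of $A$ to a $1$-Lipschitz map $f:V\to G$. Fix an integer $D\ge1$ with $\sup\|f\|\le D$.

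Let $\Gamma$ be the free group with one generator for each edge of this graph. Let it act on $V$ from the right, each generator interchanging the ends of its edge and fixing the other vertices. This action is transitive. Apply Lemma \ref{labels} with $\Gamma_0$ the kernel of the action, $R=(11D)^2$, and a space $Y$ finitely representable in $X$. We obtain $(H,E)$ and $\omega$, and $H$ acts on $V$. Let $\cC$ be the covering of $(H,E)$ described before Lemma \ref{average}, and let $d$ be its graph metric. Like $(H,E)$, it has no cycle of length at most $R$.

\emph{Step 2. Placing $\cC$ in the net.} Choose a linear map $T_1:\omega(\R^E)\to X$ with $\|u\|\le\|T_1u\|\le2\|u\|$. There is a subspace $X_0$ of finite codimension such that $\|x_1+x_0\|\ge\|x_1\|/2$ for all $x_1$ in the range of $T_1$ and $x_0\in X_0$. Then also $\|x_1+x_0\|\ge\|x_0\|/3$. By Dvoretzky's theorem there is a linear map $T_2:\R^E\to X_0$ with $\|c\|_2\le\|T_2c\|\le2\|c\|_2$. The operator $U=16T_1\omega+3T_2$ satisfies
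\[
\|Uc\|\ge\max\{8\|\omega c\|,\|c\|_2\},\qquad\|U\one_e\|\le38 .
\]
We claim that
\begin{equation}\label{lower}
\|Uc-Uc'\|\ge\min\{d(c,c'),11D\}\qquad(c,c'\in\cC).
\end{equation}
This is clear if $\|c-c'\|_2>11D$. Otherwise the integer vector $c'-c$ is supported on at most $R$ edges, and these form a forest. Let $c\in\cC_h$ and $c'\in\cC_{h'}$, so that $\partial(c'-c)=\one_{h'}-\one_h$. Since $\partial$ is injective on the chains supported in a forest, $c'-c$ is the chain of the simple path from $h$ to $h'$ in this forest, of some length $n\le R$. The path lifts to a path from $c$ to $c'$. Thus $d(c,c')\le n\le8\|\omega(c'-c)\|$, and \eqref{lower} follows.

Put $\iota c=[2Uc]\in\cN$. Distinct vertices are at distance at least $1$, so \eqref{lower} holds for $\iota$ in place of $U$. Bounded subsets of $\iota(\cC)$ are finite, because $\|Uc\|\ge\|c\|_2$. Define $F(c)=f(0\cdot h)$ for $c\in\cC_h$, where $0\cdot h$ is the image of $0\in V$ under $h$, and extend $F$ affinely to the edges. Then $F$ is $1$-Lipschitz and bounded by $D$. Let $\phi:X\to G$ be the $3$-Lipschitz map given by Lemma \ref{extension}.

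\emph{Step 3. A right inverse of $\widehat\phi$.} Choose $y\in X$ with $\dist(y,U(\R^E))>D+1$ and put
\[
m(c)=\delta([2Uc])-\delta([2Uc+y])\in\F(\cN).
\]
The map $m$ is bounded, it changes by at most $2(76+1)=154$ along an edge of $\cC$, and $\widehat\phi\,m(c)=f(0\cdot h)$ for $c\in\cC_h$. Lemma \ref{average} provides $\mu_h\in\F(\cN)$ with $\widehat\phi\,\mu_h=f(0\cdot h)$ and $\|\mu_{hg}-\mu_h\|\le308$ for all $h\in H$ and all generators $g$.

For $v\in V$, let $\nu(v)$ be the average of $\mu_h$ over the set $H_v=\{h:0\cdot h=v\}$. Then $\widehat\phi\,\nu(v)=f(v)$. If $g$ corresponds to the edge joining $v$ and $v'$, then $H_vg=H_{v'}$, so $\|\nu(v)-\nu(v')\|\le308$. Hence $\nu$ is $616$-Lipschitz on $A$, and the induced operator $\widehat\nu:\F(A)\to\F(\cN)$ satisfies $\widehat\phi\,\widehat\nu=\beta$. It follows that $\widehat\phi\,\widehat\nu J_0=\Id_G$, while $\|\widehat\phi\|\|\widehat\nu J_0\|\le3\cdot616\cdot2<4000$. As $\phi$ is defined on all of $X$, this proves both assertions.
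\end{proof}

Let $C_1$ be the $\ell_1$-sum of a sequence of finite dimensional spaces which is dense, in every dimension, for the Banach--Mazur distance. Johnson \cite{J2} proved that the dual of every separable space is complemented in $C_1^*$. It was asked in \cite[Question 3]{CCD} whether $\Lip_0(\cN)\cong\Lip_0(X)$ for a net $\cN$ in $X$, and the authors of \cite{AM} note that they know of no infinite dimensional case.

\begin{corollary}
If $\cN$ is a net in a separable non-superreflexive space $X$, then $\Lip_0(\cN)\cong\Lip_0(X)\cong C_1^*$.
\end{corollary}

\begin{proof}
By Theorem \ref{universal} and Proposition \ref{sums}, $C_1$ is complemented in $\F(\cN)$. It is also complemented in $\F(X)$, because $\F(X)$ is isomorphic to its $\ell_1$-sum \cite{Kau}. Since $C_1^*$ is isomorphic to its $\ell_\infty$-sum, Johnson's theorem and Pe\l czy\'nski's decomposition method finish the proof.
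\end{proof}

\section{Schauder basis}

We begin with two linear lemmas. They are variants of the classical results of Johnson \cite{J1}, Johnson, Rosenthal and Zippin \cite{JRZ}, and Lusky \cite{Lu} on improving an approximation property by adding a sum of finite dimensional spaces. We give proofs, since we have to know which spaces are added.

\begin{lemma}\label{basis}
Let $Z$ be a Banach space, and let $\mathcal W$ be a family of finite dimensional spaces having bases with uniformly bounded constants. Suppose that
\begin{enumerate}
\item[(a)] there are finite rank operators $R_n$ on $Z$, converging strongly to the identity, with $R_mR_n=R_{\min\{m,n\}}$ for $m\ne n$;
\item[(b)] there is $C$ such that for every finite dimensional $F\subset Z$ there are $W\in\mathcal W$ and operators $A:Z\to W$, $B:W\to Z$ with $\|A\|\|B\|\le C$ and $BA|_F=\Id_F$.
\end{enumerate}
Then the direct sum of $Z$ and a countable $\ell_1$-sum of members of $\mathcal W$ has a Schauder basis.
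\end{lemma}

\begin{proof}
Take $W_n,A_n',B_n'$ as in (b) for $F=R_{2n}Z$, normalized so that $\|A_n'\|\le1$ and $\|B_n'\|\le C$. Put $A_n=A_n'R_{2n}$, $B_n=R_{2n+1}B_n'$ and $S_n=B_nA_n=R_{2n}$. These operators are uniformly bounded, and
\begin{equation}\label{commute}
A_mS_n=A_m,\qquad S_nB_m=B_m\qquad(m<n).
\end{equation}
Let $T_n=A_nB_n$, $E_n=(W_1\oplus\dots\oplus W_n)_{\ell_1}$ and $Z_1=Z\oplus_1(\bigoplus W_k)_{\ell_1}$. Define $\Pi_n:Z_1\to E_n$ and $J_n:E_n\to Z_1$ by
\begin{align*}
\Pi_n(z;w_1,w_2,\dots)&=\big(w_1,\dots,w_{n-1},(2-T_n)A_nz+(1-T_n)w_n\big),\\
J_n(w_1,\dots,w_n)&=\big(B_nw_n;w_1,\dots,w_{n-1},(1-T_n)w_n,0,\dots\big).
\end{align*}
Since $(2-T_n)T_n+(1-T_n)^2=1$, we have $\Pi_nJ_n=\Id$. So the $P_n=J_n\Pi_n$ are uniformly bounded projections, and $P_nZ_1$ is isomorphic to $E_n$ uniformly in $n$.

Let $m<n$. The projection $P_n$ fixes $W_1,\dots,W_{n-1}$. It also fixes every $z\in Z$ with $S_nz=z$, because then $T_nA_nz=A_nz$. By \eqref{commute} it fixes $B_mW_m$. Hence $P_nP_m=P_m$, and $P_n$ converges strongly to the identity. Next, the $Z$-component of $P_n(z;w_1,w_2,\dots)$ is
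\[
(2S_n-S_n^2)z+(1-S_n)B_nw_n ,
\]
and $A_m$ sends this vector to $A_mz$ by \eqref{commute}. As $P_n$ does not change the coordinates $w_1,\dots,w_m$, we get $\Pi_mP_n=\Pi_m$, and so $P_mP_n=P_m$.

Thus the spaces $H_n=(P_n-P_{n-1})Z_1$, where $P_0=0$, form an FDD of $Z_1$. With $E_0=\{0\}$, the space $Z_1\oplus_1(\bigoplus E_{n-1})_{\ell_1}$ has an FDD with blocks
\[
H_n\oplus_1E_{n-1}\cong H_n\oplus P_{n-1}Z_1=P_nZ_1\cong E_n ,
\]
the isomorphisms being uniform in $n$. So these blocks have bases with uniformly bounded constants. Their concatenation is a Schauder basis.
\end{proof}

\begin{lemma}\label{fdd}
Let $Z$ be a separable space with the BAP.
\begin{enumerate}
\item[(i)] There are finite dimensional spaces $G_n$ such that $Z\oplus(\bigoplus G_n)_{\ell_1}$ has an FDD.
\item[(ii)] $Z$ satisfies condition (b) of Lemma \ref{basis} with $\mathcal W$ the family of all finite dimensional spaces with a monotone basis.
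\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose increasing finite dimensional subspaces $F_n$ with dense union, and uniformly bounded finite rank operators $T_n$ such that $T_n$ is the identity on $F_n$. Let $q_n$ be the quotient map of $Z$ onto $Q_n=Z/\bigcap_{m\le n}\ker T_m$. Then $T_n=t_nq_n$ with $\|t_n\|=\|T_n\|$. Put
\[
Z_0=Z\oplus_1\Big(\bigoplus Q_n\Big)_{\ell_1},\qquad L=\overline{\operatorname{span}}\{z-q_nz:\ n\in\N,\ z\in F_n\}\subset Z_0 .
\]
The bounded operator $Z_0\to Z$ which is the identity on $Z$ and $t_n$ on $Q_n$ vanishes on $L$. Hence $Z$ embeds as a complemented subspace of $Z_0/L$, and
\[
Z_0/L\cong Z\oplus\big(Z_0/\overline{Z+L}\big)\cong Z\oplus\Big(\bigoplus Q_n/q_nF_n\Big)_{\ell_1}.
\]
Let $P_m$ act on $Z_0$ as $q_m$ on $Z$, as the identity on $Q_n$ for $n\le m$, and as the canonical map $Q_n\to Q_m$ for $n>m$. These are finite rank contractions, and $P_mP_n=P_{\min\{m,n\}}$ for all $m,n$. For $z\in F_n$, the vector $P_m(z-q_nz)$ is zero if $n\ge m$, and it equals $(z-q_nz)-(z-q_mz)\in L$ if $n<m$. So $P_m$ induces a projection on $Z_0/L$. This projection fixes the images of $Q_n$ and $F_n$ for $n\le m$. Therefore the induced projections converge strongly to the identity and define an FDD.

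(ii) It suffices to recall from \cite{P} that every space $G$ of finite dimension $m$ is $2$-complemented in a finite dimensional space with a monotone basis, and to apply this to the ranges of the approximating operators. For completeness, take an Auerbach system $(x_i,x_i^*)_{i\le m}$ of $G$ and extend it $m$-periodically. Let $W=\R^{m^2}$ with the norm $\max_k\|\sum_{j\le k}t_jx_j\|$. The map $x\mapsto(x_j^*(x)/m)_{j\le m^2}$ has norm at most $2$, and the contraction $t\mapsto\sum t_jx_j$ is its left inverse.
\end{proof}

The next lemma is a form of Kalton's approximation theorem \cite{K} for reflexive spaces. What matters for us is that the approximating maps factor through finite dimensional quotients.

\begin{lemma}\label{reflexive}
Let $X$ be a separable reflexive space, $F\subset X$ a finite set, and $\vep>0$. There are a quotient map $q$ of $X$ onto a finite dimensional space $Q$ and a map $g:Q\to X$ with relatively compact range such that
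\begin{enumerate}
\item[(i)] $\|qx-qy\|\ge\frac12\|x-y\|$ and $g(qx)=x$ for all $x,y\in F$;
\item[(ii)] $\|g(u)-g(v)\|\le(1+\vep)\|u-v\|+\vep$ for all $u,v\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(x_j^*)$ be dense in $X^*$, and let $q_n$ be the quotient map onto $Q_n=X/\bigcap_{j\le n}\ker x_j^*$. Then $\|q_nx\|$ increases to $\|x\|$ for every $x$. By Kadec's theorem, $X$ has an equivalent locally uniformly convex norm $|\cdot|$. For such a norm, weak convergence together with convergence of the norms implies norm convergence.

For $u\in Q_n$, let $s_n(u)$ be the unique point of $q_n^{-1}(u)$ with the least $|\cdot|$-norm. The map $s_n$ is continuous. Indeed, $u\mapsto|s_n(u)|$ is a norm on $Q_n$. So if $u_j\to u$, then $|s_n(u_j)|\to|s_n(u)|$, and by minimality $s_n(u)$ is the only weak cluster point of $s_n(u_j)$. Put $f_n=s_nq_n$. Then $|f_n(x)|\le|x|$ and $x_j^*(f_n(x))=x_j^*(x)$ for $j\le n$. Hence $f_n(x)\to x$ weakly, and therefore in norm.

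Choose $r>0$ with $F\subset rB_X$, let $R=re^{1/\vep}$, and give $K=RB_X$ its weak topology. The functions
\[
h_n(x,y)=\big(\|f_n(x)-f_n(y)\|-\|q_nx-q_ny\|\big)^+
\]
are continuous on the compact space $K\times K$, uniformly bounded, and pointwise null. So they tend weakly to $0$ in $C(K\times K)$. Choose $k_0$ so that for $k\ge k_0$ and $x,y\in F$ we have $\|f_k(x)-x\|\le\vep/3$ and $\|q_kx-q_ky\|\ge\frac12\|x-y\|$. By Mazur's theorem, some convex combination $\sum_{k=k_0}^na_kh_k$ is at most $\vep/3$ on $K\times K$.

Put $q=q_n$ and $Q=Q_n$. For $k\le n$ the map $q_k$ factors contractively through $q$. So $\sum a_kf_k=g_0\circ q$ for a continuous map $g_0:Q\to X$, and
\[
\|g_0(u)-g_0(v)\|\le\|u-v\|+\vep/3\qquad\text{for }u,v\in q(K)=RB_Q .
\]
Let $\theta(t)=1$ for $t\le r$, $\theta(t)=(1-\vep\log(t/r))^+$ for $t>r$, and $\rho(u)=\theta(\|u\|)u$. The map $\rho$ sends $Q$ into $RB_Q$ and fixes $qF$. For $0<\|u\|\le\|v\|$,
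\[
\|\rho(u)-\rho(v)\|\le\|u-v\|+\vep\|u\|\log\frac{\|v\|}{\|u\|}\le(1+\vep)\|u-v\| ,
\]
and the final bound is obvious for $u=0$. Define $g(qx)=x$ for $x\in F$, and $g=g_0\circ\rho$ elsewhere. Then $g$ differs from $g_0\circ\rho$ by at most $\vep/3$, and (i) and (ii) follow.
\end{proof}

We shall use two known results. The first is due to Casazza and Kalton (\cite[Section 2]{CK}, see also \cite[Section 4]{Ca}): every separable space with the MAP satisfies condition (a) of Lemma \ref{basis}. The second is due to H\'ajek and Medina \cite[Section 2]{HM1}: there is an absolute constant $K_0$ such that every $(s,s)$-net $\cM$ in a nonzero finite dimensional space has an enumeration admitting commuting $K_0$-Lipschitz retractions of $\cM$ onto its initial segments. As in \cite{HN}, linearizing these retractions shows that $\F(V)$ has a basis with constant at most $K_0$ for each initial segment $V$.

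\begin{theorem}\label{main}
Let $\cN$ be a net in a separable Banach space $X$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\F(\cN)$ has a Schauder basis.
\item[(ii)] $\F(\cN)$ has the bounded approximation property.
\item[(iii)] There is $L$ such that every finite subset of $\cN$ is fixed pointwise by an $L$-Lipschitz map $\cN\to\cN$ with finite range.
\end{enumerate}
If $X$ is reflexive, then these conditions are satisfied.
\end{theorem}

\begin{proof}
We may assume that $\cN$ is a $(1,b)$-net containing $0$. The implication (i)$\Rightarrow$(ii) is trivial, and (iii)$\Rightarrow$(ii) follows by linearization.

Suppose that (ii) holds, and let $F\subset\cN$ be finite. Take a finite rank operator $T$ on $\F(\cN)$ which fixes $\delta(F)$ and has norm at most a constant $\lambda$ independent of $F$. Compose $\beta T\delta$ with the radial retraction onto a ball containing $F$. This gives a $2\lambda$-Lipschitz map $\cN\to X$ which fixes $F$ and has relatively compact range. Moving its values by at most $2b$ into a finite subset of $\cN$, and keeping the points of $F$ in place, we obtain (iii) with $L=2\lambda+4b$.

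It remains to prove (i) in two cases: when $X$ is not reflexive and (ii) holds, and when $X$ is reflexive. The finite dimensional case is in \cite{HN}, so let $\dim X=\infty$. Write $Z=\F(\cN)$.

\medskip

\emph{Case 1. $X$ is not reflexive and $Z$ has the BAP.} By Theorem \ref{universal} and Proposition \ref{sums}, $Z\cong Z\oplus(\bigoplus G_n)_{\ell_1}$ for every sequence of finite dimensional spaces $G_n$. By Lemma \ref{fdd}(i), $Z$ therefore has an FDD, so it satisfies condition (a) of Lemma \ref{basis}. Condition (b) is Lemma \ref{fdd}(ii). The space with a basis given by Lemma \ref{basis} is again isomorphic to $Z$.

\medskip

\emph{Case 2. $X$ is reflexive.} We first verify condition (a). Let $D$ be a countable dense subset of $X$, with the metric $d(x,y)=1+\|x-y\|$ for $x\ne y$. Lemma \ref{bijection} gives a bi-Lipschitz bijection between $\cN$ and $(D,d)$, so $Z\cong\F(D,d)$. Given a finite set $F\subset D$ and $\vep>0$, take $q$ and $g$ from Lemma \ref{reflexive}. Move the values of $g\circ q$ by at most $\vep$ into a finite subset of $D$, keeping the points of $F$ in place. We obtain a map $\psi:D\to D$ with finite range which fixes $F$ and satisfies
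\[
1+\|\psi(x)-\psi(y)\|\le1+3\vep+(1+\vep)\|x-y\|\le(1+3\vep)\,d(x,y)\qquad(x\ne y).
\]
The linearizations of these maps show that $\F(D,d)$ has the MAP. By the theorem of Casazza and Kalton it satisfies (a), and hence so does $Z$.

Let $\mathcal W$ be the family of finite dimensional spaces which have a basis with constant at most $K_0$ and are $12(K_0+1)(1+6b)$-complemented in $Z$. We verify condition (b) for this family. Any finite dimensional subspace of $Z$ is carried into $\F(F)$, for some finite $F\subset\cN$, by an automorphism of $Z$ arbitrarily close to the identity. So it suffices to treat the subspaces $\F(F)$, where $F$ is finite, $0\in F$ and $|F|\ge2$.

Take $q:X\to Q$ and $g$ from Lemma \ref{reflexive} for $F$ and $\vep=1$. The set $qF$ is $\frac12$-separated, so it is contained in a $(\frac12,\frac12)$-net $\cM$ of $Q$. Let $n:Q\to\cM$ be a nearest point map. Let $V\supset qF$ be an initial segment of $\cM$ in the enumeration of H\'ajek and Medina, with retraction $\varphi:\cM\to V$. By Proposition \ref{quotient}, $\F(V)\in\mathcal W$. Define
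\[
\sigma:\cN\to V,\quad\sigma(x)=\varphi(n(qx)),\qquad\qquad\tau:V\to\cN,\quad\tau(v)=[g(v)].
\]
For distinct $x,y\in\cN$ and distinct $u,v\in V$ we have
\begin{align*}
\|\sigma(x)-\sigma(y)\|&\le K_0(\|x-y\|+1)\le2K_0\|x-y\|,\\
\|\tau(u)-\tau(v)\|&\le2\|u-v\|+1+2b\le(4+4b)\|u-v\| .
\end{align*}
Moreover, $\tau\sigma$ is the identity on $F$. Thus $A=\widehat\sigma$ and $B=\widehat\tau$ are as required in (b).

By Lemma \ref{basis}, $Z\oplus(\bigoplus W_n)_{\ell_1}$ has a Schauder basis for some $W_n\in\mathcal W$. By Proposition \ref{sums}, this space is isomorphic to $Z$.
\end{proof}

Recall that $X$ has the bounded compact approximation property if its identity is the strong limit of a bounded net of compact operators. This is weaker than the BAP.

\begin{corollary}
Let $\cN$ be a net in a separable Banach space $X$. Then $\F(\cN)$ has a Schauder basis in each of the following cases:
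\begin{enumerate}
\item[(i)] $X$ has the bounded compact approximation property;
\item[(ii)] $X^*$ is separable;
\item[(iii)] $X$ is a dual space.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), let $\cN$ be an $(a,b)$-net and let $F\subset\cN$ be finite. Take a compact operator $T$ with $\|Tx-x\|\le b$ on $F$ and $\|T\|\le\lambda$, where $\lambda$ does not depend on $F$. Let $\rho$ be the radial retraction onto a ball containing $F$. Then $T\rho$ is $2\lambda$-Lipschitz and has relatively compact range. So there is a map $\cN\to\cN$ with finite range which fixes $F$ and differs from $T\rho$ by at most $2b$. This map is $(2\lambda+4b/a)$-Lipschitz, which verifies condition (iii) of Theorem \ref{main}. In cases (ii) and (iii), $\F(\cN)$ has the BAP by Kalton's theorem \cite{K}.
\end{proof}

\begin{remark*}
The conditions in Theorem \ref{main} do not hold for every separable $X$. By \cite{O1}, there is a countable uniformly discrete space $M$ such that $X=\F(M)$ fails the BAP. Extend $\delta(M)$ to a net $\cN$ in $X$. Then $\beta:\F(\cN)\to X$ is a left inverse of the natural embedding of $\F(M)$ into $\F(\cN)$. So $\F(\cN)$ fails the BAP and has no Schauder basis. The question of which nets admit a basis induced by commuting retractions, as in \cite{HN,HM1}, is not settled here.
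\end{remark*}

\end{document}
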